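\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Complete solution of the Klein-Gordon equation in a general
non-commuting Yang-Mills plane wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Klein-Gordon equation is solved in Coleman's non-Abelian plane wave with
arbitrary non-commuting profiles, for any compact gauge group and any
representation. The modes and the retarded Green's function are obtained as
explicit series that converge factorially at every field strength. The modes
are proved to be complete and orthonormal, both on the wave fronts and at
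fixed time. In contrast to an Abelian wave, the field can transfer a
continuum of momenta; a sharp bound on this set is derived, and its convex
hull is found exactly for generic waves. For a family of smooth $SU(2)$
pulses the problem reduces to the quantum Rabi model and is solved in terms
of known special functions.
\end{abstract}

\section{Introduction}

Quantum processes in a strong classical gauge field are usually computed by
expanding the matter fields in exact solutions of their wave equations. In
electrodynamics the basic example is the plane wave. Its modes were found by
Volkov \cite{Volkov}, its Green's functions are known explicitly
\cite{Schwinger,BrownKibble}, and proofs of completeness at fixed time are
available (see \cite{Boca,DiPiazza} and references therein).

The Yang-Mills counterpart of this background is Coleman's wave
\cite{Coleman}. Its potential is linear in the transverse coordinates, with
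coefficients that are arbitrary Lie algebra valued functions of the phase.
When these functions do not commute, transverse translations are in general
not symmetries of the potential, even up to a gauge transformation
\cite{Trautman,GST}. The conserved momenta on which the Volkov solution rests
are then lost. Classical colored particles in such waves have recently been
discussed in \cite{GST}.

For waves with values in a Cartan subalgebra, the modes and propagators are
given in \cite{ACMN}. The Dirac equation in an $SU(N)$ wave is considered in
\cite{Koshelkin}, with applications in \cite{ParazianF}. The work closest to
ours is \cite{Parazian}, where a complete set of Klein-Gordon modes in
Coleman's wave is proposed. The derivation there treats the potential as a
function of the phase alone and exponentiates the color matrix without
ordering. Both steps are available for commuting profiles, in a suitable
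gauge, but not for the general wave. For general backgrounds there are
expansions of the scalar propagator around the eikonal limit
\cite{Altinoluk,Agostini,Kar} and short-time expansions of the heat kernel
\cite{Guba}. To our knowledge, no complete set of exact modes has been
established for the non-commuting wave.

Here we construct such a set, with no assumption of commutativity, smallness
or decay. The tools are Feynman's ordering of operators by a parameter
\cite{Feynman} and Wilson lines with field insertions, familiar from
\cite{Altinoluk,Agostini}. We show that in Coleman's wave all orders of the
expansion follow from one identity and that the sum always converges. This
control allows us to prove completeness and to determine the momentum
transfer.

Section 2 fixes the background. The modes are constructed in Section 3, and
the Green's function and completeness relation in Section 4. Section 5 treats
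the momentum transfer, Section 6 the pulses solvable in special functions, and
Section 7 collects the results.

\section{Klein-Gordon equation with a general Coleman wave}

Let the scalar field $\phi$, of mass $m\geq0$, belong to an $N$-dimensional
unitary representation of a compact group with Hermitian generators $T_a$.
With the metric $\mathrm{diag}(1,-1,-1,-1)$, it obeys
\begin{equation}
P\phi\equiv(D^\mu D_\mu+m^2)\phi=0,\qquad
D_\mu=\partial_\mu+i\cA_\mu,\qquad \cA_\mu=gA_\mu^aT_a . \label{KG}
\end{equation}
We use the coordinates $u=(x^0+x^3)/\sqrt2$, $v=(x^0-x^3)/\sqrt2$,
$\bx=(x^1,x^2)$, and write $\nabla$ for the transverse gradient. Coleman's
wave is
\begin{equation}
\cA_u=h(u)-\bx\cdot\bE(u),\qquad \cA_v=\cA_1=\cA_2=0, \label{wave}
\end{equation}
where $h$, $E_1$, $E_2$ are arbitrary smooth real combinations of the $T_a$.
The nonzero field strengths are $\mathcal F_{uj}=E_j$. For a potential with a
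single component $\cA_u(u,\bx)$ the Yang-Mills equations reduce to
$\nabla^2\cA_u=0$, so they are satisfied.

The class (\ref{wave}) also contains, up to gauge, every source-free wave
with $\cA_\mu=\cA_\mu(u)$ and $\cA_v=0$, the form used in
\cite{Koshelkin,Parazian}. For such a wave the transverse Yang-Mills equations
give $[\cA_2,[\cA_2,\cA_1]]=0$. Multiplying by $\cA_1$ and taking the trace,
we get $[\cA_1,\cA_2]=0$. The transformation $\phi\to e^{ix^j\cA_j(u)}\phi$
then removes $\cA_1$ and $\cA_2$. The new $\cA_u$ is harmonic in $\bx$ and
grows at most linearly, so it is affine.

The substitution $\phi=\Omega(u)\phi'$, with $\Omega$ unitary and
$i\dot\Omega=h\Omega$, removes $h$ and replaces $\bE$ by
$\Omega^{-1}\bE\Omega$. We therefore set $h=0$ until Section 6. Then
\begin{equation}
P=2\partial_vD_u+\Lambda,\qquad D_u=\partial_u-i\bx\cdot\bE(u),\qquad
\Lambda=m^2-\nabla^2 . \label{P}
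\end{equation}
For $\phi=e^{-i\kappa v}\psi(u,\bx)$ with real $\kappa\neq0$, equation
(\ref{KG}) becomes
\begin{equation}
i\partial_u\psi=\Big[\frac{\Lambda}{2\kappa}-\bx\cdot\bE(u)\Big]\psi .
\label{Sch}
\end{equation}
A function of the Volkov type, $\psi=e^{i\bq(u)\cdot\bx}w(u)$, can solve
(\ref{Sch}) only if $E_jw=\dot q_jw$ and $\dot w$ is parallel to $w$. Thus $w$
must point along a fixed common eigenvector of all the matrices $E_j(u)$. A
basis of such vectors exists only for commuting profiles.

\section{Solution in a non-commuting plane wave background}

Fix an initial wave front $u_0$ and put $\ell=u-u_0$, of either sign. Let
$\bX(s)$ be a straight transverse path with $\bX(u)=\bx$. Its Wilson line is
the unitary matrix defined by
\begin{equation}
\partial_sW(s,s')=i\bX(s)\cdot\bE(s)\,W(s,s'),\qquad W(s',s')=1 . \label{W}
\end{equation}
We introduce commuting symbols $e_j(s)$, with $s$ between $u_0$ and $u$, and
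assign a matrix to each of their products:
\begin{equation}
\langle e_{j_1}(s_1)\cdots e_{j_k}(s_k)\rangle
=W(u,s_1)E_{j_1}(s_1)W(s_1,s_2)\cdots E_{j_k}(s_k)W(s_k,u_0). \label{bracket}
\end{equation}
Here the factors are numbered so that $s_1,\dots,s_k$ run monotonically from
$u$ to $u_0$, and $\langle1\rangle=W(u,u_0)$. The bracket is extended linearly
to sums and integrals. Applying Duhamel's formula to each factor $W$ in
(\ref{bracket}), we find that a variation of the path adds one insertion:
\begin{equation}
\delta\langle O\rangle=\Big\langle
iO\int_{u_0}^uds\,\delta\bX(s)\cdot\be(s)\Big\rangle . \label{var}
\end{equation}

Two families of paths are needed, one with fixed velocity and one with fixed
initial point $\bx'$:
\begin{align}
\text{(I)}\quad&\bX(s)=\bx-(u-s)\,\bp/\kappa, &&\beta(s)=1,\notag\\
\text{(II)}\quad&\bX(s)=\bx'+\beta(s)(\bx-\bx'), &&\beta(s)=(s-u_0)/\ell .
\label{paths}
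\end{align}
In both cases $\partial X_j(s)/\partial x^k=\beta(s)\delta_{jk}$, and the
operator $\partial_u+\dot{\bX}\cdot\nabla$ annihilates $\bX(s)$ at fixed $s$.
Define
\begin{equation}
Q=m^2\ell+\int_{u_0}^uds\int_{u_0}^uds'\,(u-s_+)\,\beta(s_-)\,
\be(s)\cdot\be(s'), \label{Q}
\end{equation}
where $s_+$ is whichever of $s,s'$ is nearer to $u$, and $s_-$ is the other.
The kernel in (\ref{Q}) vanishes when $s$ or $s'$ equals $u$. For both
families its derivative with respect to $u$ is $\beta(s)\beta(s')$.

Now apply $\partial_u+\dot{\bX}\cdot\nabla$ to $\langle Q^n\rangle$. The path
does not change, and the integration limits contribute nothing. The leftmost
Wilson line gives $i\bx\cdot\bE(u)\langle Q^n\rangle$. The mass terms and the
kernels give
\begin{equation*}
n\Big\langle\Big[m^2+\Big(\int_{u_0}^uds\,\beta\,\be\Big)^2\Big]
Q^{n-1}\Big\rangle ,
\end{equation*}
which equals $n\Lambda\langle Q^{n-1}\rangle$ by two applications of
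(\ref{var}). We arrive at the basic identity
\begin{equation}
(D_u+\dot{\bX}\cdot\nabla)\langle Q^n\rangle
=n\Lambda\langle Q^{n-1}\rangle,\qquad n\geq0, \label{key}
\end{equation}
whose right-hand side is zero for $n=0$.

Since $W$ is unitary and $0\le\beta\le1$, we also have, in the operator norm,
\begin{equation}
\|\langle Q^n\rangle\|\leq|\ell|^n(m^2+B^2)^n,\qquad
B=\Big|\int_{u_0}^uds\,\big(\|E_1\|^2+\|E_2\|^2\big)^{1/2}\Big| .
\label{bound}
\end{equation}
By (\ref{var}), each derivative with respect to $\bx$ multiplies this bound by
at most $B$. For family (I), each derivative with respect to $\bp$ multiplies
it by at most $B|\ell/\kappa|$. None of these bounds depends on $\bx$ or
$\bp$, although the potential is unbounded.

Take family (I), write $p=(\kappa,\bp)$, and set
\begin{equation}
\Phi(x,p)=e^{-i\kappa v+i\bp\cdot\bx-i\bp^2\ell/2\kappa}\,F,\qquad
F=\big\langle e^{-iQ/2\kappa}\big\rangle\equiv
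\sum_{n=0}^\infty\frac1{n!}\Big(\frac{-i}{2\kappa}\Big)^n\langle Q^n\rangle .
\label{modes}
\end{equation}
Equation (\ref{Sch}) for this function reads
$(D_u+\bp\cdot\nabla/\kappa)F=-i\Lambda F/2\kappa$, and it follows by summing
(\ref{key}). Termwise differentiation in $\bx$ is justified by the bounds
above, and in $u$ by those bounds together with (\ref{key}). This proves our
first result.

\emph{For every wave (\ref{wave}), every $\kappa\ne0$ and every $\bp$, the
columns $\phi_\alpha(x,p)$, $\alpha=1,\dots,N$, of the matrix (\ref{modes})
are exact solutions of the Klein-Gordon equation, with $F=1$ at $u=u_0$. The
error made by keeping only the terms $n<k$ is at most $b^ke^b/k!$, where
$b=|\ell|(m^2+B^2)/2|\kappa|$, uniformly in $\bx$ and $\bp$.}

The first term of $F$ is the Wilson line, and the next one contains
\begin{equation*}
\langle Q\rangle=m^2\ell\,W(u,u_0)+2\int_{u_0}^u\!ds\int_{u_0}^s\!ds'\,(u-s)\,
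W(u,s)E_j(s)W(s,s')E_j(s')W(s',u_0).
\end{equation*}
Each term includes all orders in the coupling. For commuting profiles the
ordering is immaterial. With $\mathbf a(s)=\int_{u_0}^s\bE$, the series then
sums to the Volkov solution of \cite{ACMN},
\begin{equation*}
\Phi=\exp\Big\{-i\kappa v+i[\bp+\mathbf a(u)]\cdot\bx
-\frac{i}{2\kappa}\int_{u_0}^uds\,\big[m^2+(\bp+\mathbf a)^2\big]\Big\}.
\end{equation*}

To normalize the modes, let $\psi_0(\bx)$ be a Schwartz function with Fourier
transform $\tilde\psi_0$, and put
\begin{equation}
U_\kappa(u,u_0)\psi_0=\int\frac{d^2p}{(2\pi)^2}\,e^{i\kappa v}\Phi(x,p)\,
\tilde\psi_0(\bp). \label{U}
\end{equation}
All derivatives of $F$ in $\bx$ and $\bp$ are bounded. Integration by parts in
$\bp$ therefore shows that (\ref{U}) is a Schwartz function of $\bx$, locally
uniformly in $u$. It solves (\ref{Sch}) with initial value $\psi_0$. The
operator on the right of (\ref{Sch}) is symmetric, so Schwartz solutions have
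constant $L^2$ norm and are unique. Since $u_0$ was arbitrary,
$U_\kappa(u,s)U_\kappa(s,u_0)=U_\kappa(u,u_0)$, and $U_\kappa$ extends to a
unitary operator. Equivalently, the modes are complete on each wave front and
satisfy
\begin{equation}
2i\int dv\,d^2x\,\phi_\alpha^\dagger(x,p)\,\partial_v\phi_{\alpha'}(x,p')
=(2\pi)^3\,2\kappa\,\delta_{\alpha\alpha'}\delta(\kappa-\kappa')
\delta^2(\bp-\bp'). \label{norm}
\end{equation}

\section{Green's function and completeness at fixed time}

A wave front is not a Cauchy surface, and (\ref{modes}) omits $\kappa=0$.
Canonical quantization therefore requires a further argument. We use two
standard facts, both found in \cite{BGP}. First, if $f$ vanishes at early
$x^0$, the equation $P\phi=f$ has exactly one distributional solution
vanishing at early $x^0$, denoted $G_{\rm ret}f$. The same holds for late
times and $G_{\rm adv}$. Second, with $\xi=x-x'$, the Riesz distributions
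\begin{equation*}
R_\nu=\frac{\theta(\xi^0)\,\theta(\xi^2)\,(\xi^2)^{\nu-1}}
{2\pi\,4^\nu\,\Gamma(\nu)\Gamma(\nu+1)}
\end{equation*}
continue to an entire function of $\nu$, and
\begin{equation}
\Box R_\nu=R_{\nu-1},\quad 2\nu\,\partial_\mu R_\nu=\xi_\mu R_{\nu-1},\quad
R_0=\frac{\theta(\xi^0)\delta(\xi^2)}{2\pi},\quad R_{-1}=\delta^4(\xi).
\label{Riesz}
\end{equation}

Take family (II) with $u_0=u'$, and substitute $s=u'+\tau\ell$. Then
$Q=\ell M^2$, where
\begin{equation}
M^2=m^2+\ell^2\int_0^1\!d\tau\!\int_0^1\!d\tau'\,
[\min(\tau,\tau')-\tau\tau']\;\be(u'+\tau\ell)\cdot\be(u'+\tau'\ell).
\label{M}
\end{equation}
In this parametrization the matrices $H_n=\langle M^{2n}\rangle$ are seen to
be smooth in $x$ and $x'$, including at $\ell=0$. They do not depend on $v$,
so $PH_n=\Lambda H_n$, and (\ref{key}) becomes
\begin{equation}
(\xi^\mu D_\mu+n)H_n=nPH_{n-1}. \label{transport}
\end{equation}
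These are Hadamard's transport equations, which are thus solved to all orders.
From (\ref{Riesz}) and (\ref{transport}),
\begin{equation*}
P(R_nH_n)=R_{n-1}PH_{n-1}+R_nPH_n\quad(n\geq1),\qquad
P(R_0H_0)=\delta^4(\xi)+R_0PH_0 .
\end{equation*}
In the second relation we used $H_0(x,x)=1$ and
$\partial^\mu R_\nu\,D_\mu H_0=0$. The latter holds for $\nu\ne0$ because
$\xi^\mu D_\mu H_0=0$, and for $\nu=0$ by continuity. The alternating sum
telescopes:
\begin{equation*}
P\sum_{n=0}^k(-1)^nR_nH_n=\delta^4(\xi)+(-1)^kR_k\Lambda H_k .
\end{equation*}
As in (\ref{bound}), both $\|H_{k+1}\|$ and $\|\Lambda H_k\|$ are at most
$(m^2+B^2)^{k+1}$. The sum over $n\ge1$ therefore converges, and the remainder
tends to zero, uniformly on compact sets. \emph{For all $x$ and $x'$, the
retarded Green's function is}
\begin{equation}
G_{\rm ret}(x,x')=\frac{\theta(\xi^0)}{2\pi}\Big[\delta(\xi^2)\,W(u,u')
+\theta(\xi^2)\sum_{n=1}^\infty
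\frac{(-1)^n(\xi^2)^{n-1}}{4^n\,n!\,(n-1)!}\,\langle M^{2n}\rangle\Big].
\label{Gret}
\end{equation}
The advanced function has $\theta(-\xi^0)$ in place of $\theta(\xi^0)$.
Formula (\ref{Gret}) is the bracket of the free Green's function of mass $M$.
For commuting profiles $M$ is the effective mass of \cite{BrownKibble}.

We now show that \emph{the modes satisfy the covariant completeness relation}
\begin{equation}
G\equiv G_{\rm ret}-G_{\rm adv}
=i\int d\tilde p\;\Phi(x,p)\Phi^\dagger(x',p),\qquad
d\tilde p=\frac{d\kappa\,d^2p}{(2\pi)^3\,2\kappa}, \label{complete}
\end{equation}
where $\kappa$ takes both signs. Let $\mathcal D$ be the space of Schwartz
functions that vanish outside a bounded range of $u$ and $v$. For
$f\in\mathcal D$ put $c_f(p)=\int d^4x\,\Phi^\dagger f$. The precise meaning
of (\ref{complete}) is
\begin{equation}
\int d^4x\,f'^\dagger Gf=i\int d\tilde p\;c_{f'}^\dagger c_f,\qquad
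f,f'\in\mathcal D . \label{weak}
\end{equation}

We first check that the right-hand side converges. With
$\hat f=\int dv\,e^{i\kappa v}f$, the function $c_f$ is the transverse Fourier
transform of $\int ds\,U_\kappa(u_0,s)\hat f(s,\kappa)$. In transverse $L^2$
norms, and by integration by parts,
\begin{equation}
\|c_f(\kappa,\cdot)\|\leq2\pi\int ds\,\|\hat f(s,\kappa)\|,\qquad
c_{Pf}=0,\qquad c_{\partial_vf}=-i\kappa c_f . \label{cf}
\end{equation}
This gives rapid decay at large $|\kappa|$. For small $\kappa$, put
$f_\epsilon=(\Lambda+\epsilon^2)^{-1}f\in\mathcal D$, with $0<\epsilon\le1$.
By (\ref{P}),
\begin{equation}
f=Pf_\epsilon+\epsilon^2f_\epsilon-2\partial_vD_uf_\epsilon . \label{split}
\end{equation}
Since $\int d^2p\,\epsilon^4(\bp^2+\epsilon^2)^{-2}=\pi\epsilon^2$, we have
$\|\epsilon^2\hat f_\epsilon\|=O(\epsilon)$. The multiplier
$(\bp^2+m^2+\epsilon^2)^{-1}$ and its gradient are $O(\epsilon^{-3})$, so
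$\|D_u\hat f_\epsilon\|=O(\epsilon^{-3})$. Choosing
$\epsilon=|\kappa|^{1/4}$ and using (\ref{cf}), we get
$\|c_f(\kappa,\cdot)\|=O(|\kappa|^{1/4})$, uniformly in $m\ge0$. The integral
in (\ref{weak}) thus converges absolutely. The mass enters $\Phi$ only through
the phase $e^{-im^2\ell/2\kappa}$, so by dominated convergence the integral is
continuous in $m$. So is the left-hand side, by (\ref{Gret}).

It is therefore enough to take $m>0$. In that case (\ref{split}) holds also
for $\epsilon=0$. Both sides of (\ref{weak}) vanish for $f\in P\mathcal D$, so
it remains to treat $f=\partial_vf_1$ with $f_1\in\mathcal D$.

Let $U(u,s)$ be the unitary operator on $L^2(dv\,d^2x)$ that acts as
$U_\kappa(u,s)$ on each Fourier component. For $u>s$ it preserves the subspace
of functions supported in $v\geq v_1$, for any $v_1$. To see this, divide
$[s,u]$ into steps of length $\delta$ starting at points $s_k$, and replace
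each step by
\begin{equation*}
e^{-i\delta\Lambda/2\kappa}\,e^{i\delta\,\bx\cdot\bE(s_k)} .
\end{equation*}
On a Schwartz solution with fixed $\kappa$, the $L^2$ error per step is
$O(\delta^2)$. All factors are unitary, so the product converges strongly to
$U_\kappa$, and by dominated convergence to $U$. The second factor does not
change supports. The first is the Fourier multiplier
$e^{-i\delta(m^2+\bp^2)/2\kappa}$, which is bounded and analytic for
$\mathrm{Im}\,\kappa>0$. It preserves the subspace by the Paley-Wiener theorem.

Now consider $\eta(u)=\frac12\int_{-\infty}^uds\,U(u,s)f_1(s)$. By (\ref{P})
and (\ref{Sch}), $P\eta=\partial_vf_1$ in the sense of distributions. If $f_1$
is supported in $u\geq u_1$, $v\geq v_1$, then so is $\eta$. In particular
$\eta$ vanishes for $x^0<(u_1+v_1)/\sqrt2$, and so
$\eta=G_{\rm ret}\partial_vf_1$. Subtracting the corresponding advanced
solution gives
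\begin{equation*}
G\partial_vf_1=\frac12\int_{-\infty}^\infty ds\,U(u,u_0)U(u_0,s)f_1(s).
\end{equation*}
Pairing this with $f'$, and using Parseval's identity and
$c_{f_1}=ic_f/\kappa$, we obtain (\ref{weak}). The proof is complete.

Every smooth solution $\phi$ with compactly supported Cauchy data equals $Gf$
with $f=P(\Theta\phi)\in\mathcal D$, where $\Theta(x^0)$ is a smooth step from
$0$ to $1$. It therefore has the expansion $\phi=i\int d\tilde p\,\Phi c_f$.
For two such solutions, Green's identity and (\ref{weak}) give
\begin{equation}
i\int d^3x\,\big[\phi'^\dagger D_0\phi-(D_0\phi')^\dagger\phi\big]
=-i\int d^4x\,f'^\dagger Gf=\int d\tilde p\;c_{f'}^\dagger c_f ,
\end{equation}
which is orthonormality at fixed $x^0$. No additional mode at $\kappa=0$ is
needed.

The quantized field is accordingly
\begin{equation}
\hat\phi(x)=\sum_\alpha\int_{\kappa>0}d\tilde p\,
\big[\hat a_\alpha(p)\phi_\alpha(x,p)
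+\hat b_\alpha^\dagger(p)\phi_\alpha(x,-p)\big],
\end{equation}
with $[\hat a,\hat a^\dagger]$ and $[\hat b,\hat b^\dagger]$ equal to the
right-hand side of (\ref{norm}). By (\ref{complete}),
$[\hat\phi(x),\hat\phi^\dagger(x')]=-iG(x,x')$, which contains both
microcausality and the canonical equal-time commutators. A change of $u_0$
acts unitarily at fixed $\kappa$ and does not mix $\hat a$ with
$\hat b^\dagger$. Hence, as in the Abelian case \cite{Schwinger,ACMN}, a wave
of finite duration creates no pairs.

\section{Momentum transferred by the wave}

Fix $u>u_0$ and $p$. The bounded function $F$ can be written as
$F=\int d^2q\,e^{i\bq\cdot\bx}\tilde F(\bq)$, with $\tilde F$ a tempered
distribution. Its support $\Sigma$ is the set of transverse momenta that can
be transferred between $u_0$ and $u$. This notion is gauge invariant, because
$-i\nabla$ is the kinetic momentum in our gauge. For commuting profiles
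$\Sigma$ has at most $N$ points, the joint eigenvalues of $\int_{u_0}^u\bE$.

Denoting the largest eigenvalue by $\lambda_{\max}$, define
\begin{equation}
\rho(\by)=\int_{u_0}^uds\,\lambda_{\max}\big(\by\cdot\bE(s)\big),\qquad
\mathcal K=\{\bq:\ \bq\cdot\by\leq\rho(\by)\ \text{for all }\by\}. \label{K}
\end{equation}
The function $\rho$ is convex and positively homogeneous, so it is the support
function of the compact convex set $\mathcal K$. When $\bx$ is replaced by
$\bx-i\by$, equation (\ref{W}) gives
$\|W(s,s')\|\leq\exp\int_{s'}^s\lambda_{\max}(\by\cdot\bE)$ for $s>s'$. The
segments in (\ref{bracket}) cover $[u_0,u]$ exactly once. Hence $F$ is an
entire function of $\bx$, and $\|F(\bx-i\by)\|\leq e^{b+\rho(\by)}$. The
Paley-Wiener-Schwartz theorem (\cite{Hormander}, Theorem 7.3.1) gives
$\Sigma\subset\mathcal K$.

To show that this bound is attained, we look at the mode far from the axis,
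where the color follows the field adiabatically. The weak-limit argument is in
the manner of \cite{Bornemann}. Let $\bn$ be a unit vector. Suppose that
$\bn\cdot\bE(s)$ has a smooth unit eigenvector $w(s)$ whose eigenvalue
$\lambda(s)$ is simple for almost every $s\in[u_0,u]$. Choose its phase so
that $w^\dagger\dot w=0$. With $\psi=e^{i\kappa v}\Phi\,w(u_0)$, put
\begin{equation*}
\psi_r(s,\bx)=\exp\Big(-ir\,\bp\cdot\bn-ir\int_{u_0}^s\lambda\Big)\,
\psi(s,\bx+r\bn),\qquad \varphi_r=w^\dagger\psi_r .
\end{equation*}
Equation (\ref{Sch}) gives
\begin{align}
(i\partial_s-\Lambda/2\kappa+\bx\cdot\bE)\psi_r
&=r(\lambda-\bn\cdot\bE)\psi_r, \label{ad1}\\
(i\partial_s-\Lambda/2\kappa)\varphi_r
&=(i\dot w^\dagger-w^\dagger\bx\cdot\bE)\psi_r . \label{ad2}
\end{align}
By Section 3, $\psi_r$ and its $\bx$-derivatives are bounded uniformly in $r$.
By (\ref{ad2}), $\partial_s\varphi_r$ is locally bounded uniformly in $r$.
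Along some sequence $r\to\infty$, therefore, $\psi_r$ has a weak-$*$ limit
$\psi_\infty$ in $L^\infty$, and $\varphi_r$ converges locally uniformly to a
bounded function $\varphi$.

Dividing (\ref{ad1}) by $r$ gives $(\lambda-\bn\cdot\bE)\psi_\infty=0$, so
$\psi_\infty=\varphi w$ almost everywhere. The limit of (\ref{ad2}) is then the
Abelian equation
\begin{equation*}
(i\partial_s-\Lambda/2\kappa+\bx\cdot w^\dagger\bE w)\varphi=0,\qquad
\varphi(u_0,\bx)=e^{i\bp\cdot\bx}.
\end{equation*}
Put $\bq_w(s)=\int_{u_0}^sw^\dagger\bE w$. The function
$e^{-i\bq_w\cdot\bx}\varphi$ obeys an equation with coefficients independent
of $\bx$. Solving it by Fourier transformation, we find that $\varphi(u,\bx)$
is a phase times $e^{i(\bp+\bq_w(u))\cdot\bx}$. The Fourier transform of each
$\varphi_r(u,\cdot)$ is supported in the closed set $\bp+\Sigma$, and these
functions converge as tempered distributions. Therefore
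\begin{equation}
\bq_w(u)\in\Sigma,\qquad \bn\cdot\bq_w(u)=\int_{u_0}^uds\,\lambda(s).
\label{attained}
\end{equation}
Taking $\lambda=\lambda_{\max}$, we reach the following conclusion.

\emph{The momentum transfer always lies in the set $\mathcal K$, which does
not depend on $m$, $\kappa$ or $\bp$. If the largest eigenvalue of
$\bn\cdot\bE(s)$ is simple for all $\bn$ and $s$, then $\mathcal K$ is exactly
the convex hull of $\Sigma$, and every extreme point of $\mathcal K$ belongs
to $\Sigma$.}

In the fundamental representation of $SU(N)$ the hypothesis is generic.
Matrices with a multiple eigenvalue have codimension three, while $(s,\bn)$
ranges over two dimensions, so it holds after almost every constant shift of
$\bE$. By (\ref{attained}), the conclusion also holds if such a field is
multiplied by a smooth envelope that is positive almost everywhere.

Two $SU(2)$ examples show the difference from electrodynamics. For
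$\bE=\mathcal E(u)(\sigma_1,\sigma_2)$, with Pauli matrices $\sigma_j$ and
$\mathcal E>0$, the set $\mathcal K$ is the disc of radius
$\int_{u_0}^u\mathcal E$. Its whole boundary circle lies in $\Sigma$, so no
finite sum of Volkov-type terms can represent the modes. For
$E_1=\mathcal E(\sigma_1\cos\omega u+\sigma_2\sin\omega u)$, $E_2=0$, with
constant $\mathcal E$, formula (\ref{attained}) gives
$(\pm\mathcal E\ell,0)\in\Sigma$. The largest transfer grows linearly with the
duration, even though the field integrates to zero over each period.

\section{Pulses solvable in special functions}

We restore $h$ and consider the smooth pulses of width $L$
\begin{equation}
\cA_u=\frac{h_0}{L\,(1+u^2/L^2)}-\frac{\bx\cdot\bE_0}{(1+u^2/L^2)^{3/2}},
\label{pulse}
\end{equation}
with arbitrary constant matrices $h_0$ and $\bE_0$ from the Lie algebra. It is
enough to take $\kappa>0$, since the modes with $\kappa<0$ are complex
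conjugates of those for the potential $-\cA_u^*$. We use Niederer's map
between the free particle and the oscillator \cite{Niederer}:
\begin{equation*}
u=L\tan\vartheta,\qquad \by=\sqrt{\kappa/L}\;\bx\cos\vartheta,\qquad
J=\sqrt{\kappa/L}\,\cos\vartheta\;
e^{\frac i2\by^2\tan\vartheta-im^2u/2\kappa}.
\end{equation*}
For any $\chi(\vartheta,\by)$, direct differentiation gives
\begin{equation*}
\Big(i\partial_u-\frac{\Lambda}{2\kappa}\Big)J\chi
=\frac{\cos^2\vartheta}{L}\,J\,(i\partial_\vartheta-\mathcal H_0)\chi,\qquad
\mathcal H_0=\tfrac12(-\nabla_y^2+\by^2).
\end{equation*}
For the profile (\ref{pulse}), $L\cA_u/\cos^2\vartheta$ does not depend on
$\vartheta$ at fixed $\by$. The Klein-Gordon equation becomes
$i\partial_\vartheta\chi=\mathcal H\chi$, with
\begin{equation}
\mathcal H=\mathcal H_0-\sqrt{L^3/\kappa}\;\by\cdot\bE_0+h_0 . \label{H}
\end{equation}
The last two terms have relative bound zero with respect to $\mathcal H_0$.
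Hence $\mathcal H$ is self-adjoint with compact resolvent, and has an
orthonormal eigenbasis $\chi_j$ with eigenvalues $\varepsilon_j$. The map
$\chi\mapsto J\chi$ is unitary at each $u$. \emph{The separated solutions
\begin{equation}
\phi_{\kappa j}=e^{-i\kappa v-i\varepsilon_j\vartheta}\,J\,\chi_j(\by)
\label{sep}
\end{equation}
therefore form, for each $\kappa$, a complete orthonormal set on every wave
front.} The whole pulse corresponds to $|\vartheta|<\pi/2$. Labeling free
solutions by their values at $u=0$, we obtain the exact scattering operator
\begin{equation}
S=e^{i\pi\mathcal H_0/2}\,e^{-i\pi\mathcal H}\,e^{i\pi\mathcal H_0/2}.
\label{S}
\end{equation}

For an $SU(2)$ doublet take $\bE_0=(-\mathcal E\sigma_3,0)$ and
$h_0=\Delta\sigma_1$, with $\mathcal E>0$ and $\Delta\neq0$. This wave is not
Abelian in any gauge, because $\mathcal F_{u1}$ does not commute with its
covariant $u$-derivative. The coordinate $y_2$ gives an ordinary oscillator,
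with levels $n_2=0,1,\dots$ and Hermite eigenfunctions. In the Bargmann
representation for $y_1$, where $z^n/\sqrt{n!}$ stands for the $n$-th Hermite
function,
\begin{equation}
\mathcal H=n_2+1+\big[z\partial_z+\gamma\sigma_3(z+\partial_z)
+\Delta\sigma_1\big],\qquad \gamma=\mathcal E\sqrt{L^3/2\kappa}.
\end{equation}
The operator in brackets is the quantum Rabi Hamiltonian, which was solved by
Braak \cite{Braak}. His result is as follows. Define $K_{-1}=0$, $K_0=1$ and
\begin{equation*}
(n+1)K_{n+1}=\Big[2\gamma+\frac1{2\gamma}
\Big(n-\zeta+\frac{\Delta^2}{\zeta-n}\Big)\Big]K_n-K_{n-1}.
\end{equation*}
For $\zeta\notin\{0,1,2,\dots\}$, the number $\zeta-\gamma^2$ is an eigenvalue
if and only if
$\sum_nK_n[1\mp\Delta/(\zeta-n)]\gamma^n=0$ for one of the two signs. The
corresponding data in (\ref{sep}), up to normalization and the Hermite factor
in $y_2$, are
\begin{equation}
\varepsilon=n_2+1+\zeta-\gamma^2,\qquad
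\chi=e^{-\gamma z}\sum_{n=0}^\infty K_n\,(z+\gamma)^n
\begin{pmatrix}\Delta/(\zeta-n)\\1\end{pmatrix}. \label{Rabi}
\end{equation}
By analytic perturbation theory the eigenvalue branches $\zeta(\gamma)$ are
real analytic, and at $\gamma=0$ they equal $n\pm\Delta$. If $\Delta$ is not
an integer, they take integer values for at most countably many $\gamma$.
Formula (\ref{Rabi}) then gives all the modes, apart from a set of $\kappa$ of
measure zero.

At some of the exceptional values the solutions are elementary; these
correspond to Judd's states \cite{Judd}. The simplest occurs for
$4\gamma^2+\Delta^2=1$, that is, for $|\Delta|<1$ and
$\kappa=2\mathcal E^2L^3/(1-\Delta^2)$. Substitution in (\ref{H}) verifies that
\begin{equation}
\chi=e^{-(y_1+\sqrt2\gamma)^2/2-y_2^2/2}
\begin{pmatrix}1+2\sqrt2\,\gamma y_1\\ \Delta\end{pmatrix},\qquad
\varepsilon=2-\gamma^2
\end{equation}
is an eigenpair. With (\ref{sep}), this is an elementary exact solution of the
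Klein-Gordon equation in a non-commuting plane wave.

\section{Conclusion}

The Klein-Gordon equation has been solved for the whole family of smooth
Coleman waves. The modes (\ref{modes}) and the Green's function (\ref{Gret})
both follow from the identity (\ref{key}), and they reduce to the known
expressions when the profiles commute. The completeness relation
(\ref{complete}) justifies their use in canonical quantization. The finitely
many momentum shifts of an Abelian wave are replaced by a distribution
supported in the convex set (\ref{K}), and this bound is attained for generic
waves.

For a general profile the solution is a convergent series of ordered
integrals, built from the solution of the ordinary differential equation
(\ref{W}); we do not claim that it is elementary. For the pulses
(\ref{pulse}) the variables separate, and for the $SU(2)$ family of Section 6
the modes are expressed through the eigenfunctions of the Rabi model. The
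short-distance structure of the Feynman function and radiative corrections in
these backgrounds remain to be studied.

\begin{thebibliography}{99}

\bibitem{Volkov} D. M. Volkov, Z. Phys. \textbf{94}, 250 (1935).

\bibitem{Schwinger} J. Schwinger, Phys. Rev. \textbf{82}, 664 (1951).

\bibitem{BrownKibble} L. S. Brown and T. W. B. Kibble, Phys. Rev.
\textbf{133}, A705 (1964).

\bibitem{Boca} M. Boca, On the properties of the Volkov solutions of the
Klein-Gordon equation, arXiv:1110.3501.

\bibitem{DiPiazza} A. Di Piazza, On the completeness and orthonormality of the
Volkov states and the Volkov propagator in configuration space,
arXiv:1802.03202.

\bibitem{Coleman} S. Coleman, Phys. Lett. B \textbf{70}, 59 (1977).

\bibitem{Trautman} A. Trautman, J. Phys. A \textbf{13}, L1 (1980).

\bibitem{GST} M. G\"urses, T. \c{C}. \c{S}i\c{s}man and B. Tekin,
Einstein-Yang-Mills plane waves: uniqueness and an exact curvature double
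copy, arXiv:2611.12204.

\bibitem{ACMN} T. Adamo, E. Casali, L. Mason and S. Nekovar, Plane wave
backgrounds and colour-kinematics duality, arXiv:1810.05115.

\bibitem{Koshelkin} A. V. Koshelkin, Dirac equation in external non-Abelian
gauge field in plane wave approximation, arXiv:0907.3186.

\bibitem{ParazianF} V. V. Parazian, arXiv:2507.14911; arXiv:2605.25578;
arXiv:2608.18817.

\bibitem{Parazian} V. V. Parazian, Solution of the Klein-Gordon equation in
external Yang-Mills gauge field, arXiv:2504.14953.

\bibitem{Altinoluk} T. Altinoluk, N. Armesto, G. Beuf, M. Mart\'inez and
C. A. Salgado, JHEP \textbf{07}, 068 (2014).

\bibitem{Agostini} P. Agostini, Scalar propagator in a background gluon field
beyond the eikonal approximation, arXiv:2307.13573.

\bibitem{Kar} T. Kar, A. Tarasov and V. V. Skokov, DIS dijet production in
background field approach: general formalism and methods, arXiv:2603.08805.

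\bibitem{Guba} V. O. Guba and A. V. Reznichenko, A nonrecursive method for
computing the off-diagonal small-time heat kernel expansion, arXiv:2609.10640.

\bibitem{Feynman} R. P. Feynman, Phys. Rev. \textbf{84}, 108 (1951).

\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, \textit{Wave Equations on
Lorentzian Manifolds and Quantization} (EMS, Z\"urich, 2007), Section 1.2 and
Chapter 3.

\bibitem{Hormander} L. H\"ormander, \textit{The Analysis of Linear Partial
Differential Operators I} (Springer, Berlin, 1983).

\bibitem{Bornemann} F. Bornemann, \textit{Homogenization in Time of Singularly
Perturbed Mechanical Systems}, Lecture Notes in Mathematics 1687 (Springer,
Berlin, 1998).

\bibitem{Niederer} U. Niederer, Helv. Phys. Acta \textbf{46}, 191 (1973).

\bibitem{Braak} D. Braak, Phys. Rev. Lett. \textbf{107}, 100401 (2011),
arXiv:1103.2461.

\bibitem{Judd} B. R. Judd, J. Phys. C \textbf{12}, 1685 (1979).

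\end{thebibliography}

\end{document}
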